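\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lh}{\mathscr L_h}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Magnetic tunneling between two discs at an arbitrary distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the semiclassical splitting of the two lowest eigenvalues of the magnetic Neumann Laplacian, with constant field, outside two discs of radius $R$ whose centers are at distance $L$. Our formula holds for every $L>2R$, whereas the previous result required $L>6R$. The exponential rate has one expression in the whole range, but the prefactor does not. The prefactor for distant discs is correct if and only if $L\ge\sqrt{2+\sqrt5}\,R$. For closer discs, multiple reflections contribute at leading order and multiply the splitting by an explicit factor larger than one. For $L\geq 3R$ we also show that a double ground state of the single disc splits into four simple eigenvalues.
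\end{abstract}
\maketitle

\section{Main results}

\subsection{Introduction}

Let $B,R>0$ and $L>2R$. We study the operator
\[ \Lh=(-ih\nabla-\mathbf A)^2,\qquad \mathbf A=\tfrac B2(-x_2,x_1),\]
outside the two discs of radius $R$ with centers in $V=\{(\pm\frac L2,0)\}$. Its magnetic Neumann realization $\Lh^V$ has essential spectrum starting at $Bh$, and we write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues below. The corresponding operator outside one disc is $\Lh^0$, with eigenvalues $\mu_1\le\mu_2\le\dots$. We want the size of $\lambda_2-\lambda_1$ as $h\to0$.

The classical approach to such questions is the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. In a magnetic field its entries are oscillatory integrals, and they are much smaller than the decay of the eigenfunctions suggests. For suitable non-radial wells the splitting may even vanish \cite{FSW25,BFG}. Estimates and asymptotic formulas are known for radial wells \cite{FSW22,HK,M,FMR} and for a class of analytic magnetic wells \cite{FGMR}. Tunneling between obstacles was bounded from above by Frank \cite{F}.

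The closest work is that of Fournais and Morin \cite{FM}, who obtained a tunneling formula for $\Lh^V$ when $L>6R$ and expected this condition not to be optimal. It arises because the remainder in the reduction to the interaction matrix is estimated without using its oscillations. We remove the condition by computing this remainder. It turns out that, for close discs, it is not negligible.

We first recall the single-obstacle problem. Let $\Theta_0\in(0,1)$ be the de Gennes constant, and set
\[ N=\frac{BR^2}{2h},\qquad \xi=\sqrt{2\Theta_0},\qquad a_0=\frac{1-\Theta_0}{2}. \]

\begin{theorem}[{\cite[Theorem 2 and Lemma 6]{FM}, see also \cite{FH,HKN}}]\label{thm.single}
There are constants $\mathcal C_2\in\R$ and $c_0>0$ with the following property. Let $h\to0$ along an $e_0$-sequence, meaning that $N+\xi\sqrt N+\mathcal C_2-m\to e_0\in(-\frac12,\frac12]$ for some integers $m=m(h)$. Then $\mu_1=\Theta_0Bh+O(h^{3/2})$ and
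\[ \mu_2-\mu_1=c_0(1-2|e_0|)h^2+o(h^2),\qquad \mu_3-\mu_1=c_0(1+2|e_0|)h^2+o(h^2).\]
If $e_0\ne\frac12$, the ground state has angular momentum $m$. If $e_0=\frac12$, the first two eigenfunctions have angular momenta $m$ and $m+1$, in some order.
\end{theorem}

From now on $m$ is the smallest angular momentum of a ground state of $\Lh^0$. Passing to subsequences, we see that $m=N+\xi\sqrt N+O(1)$ as $h\to0$.

\subsection{Tunneling between two obstacles}

The geometry enters through
\[ \ell=\frac LR,\qquad K=\frac{\ell+\sqrt{\ell^2-4}}2,\qquad \kappa=K^2-K^{-2}=\ell\sqrt{\ell^2-4}.\]
Let $v=D_{-a_0}$ be the parabolic cylinder function, and define
\begin{equation}\label{eq.Delta}
\Delta_h=\frac{4\sqrt{2B}}{R\sqrt\kappa}\;\frac{K^{\Theta_0}\,e^{-\Theta_0\ell/\sqrt{\ell^2-4}}}{\Gamma(a_0)\int_{-\xi}^\infty v^2}\;h^{3/2}K^{2m}e^{-N\kappa/2}.
\end{equation}
In Lemma \ref{lem.tau} we prove that there is a positive measure $\omega$ on $(1,\infty)$ such that
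\begin{equation}\label{eq.tau}
\tau(x):=\frac{v'(\xi+x)}{v'(-\xi-x)}=\int e^{-Ax^2/2}\,\dd\omega(A),\qquad x>0.
\end{equation}
Given $A_1,A_2,\dots>1$, let $\alpha_0=0$ and
\[ q_i=1-\kappa^2A_{2i}(\alpha_{i-1}+A_{2i-1}),\qquad \alpha_i=\frac{\alpha_{i-1}+A_{2i-1}}{q_i}. \]
We put $\F_0=1$ and
\begin{equation}\label{eq.F}
\F_j=\int_{\{q_1,\dots,q_j>0\}}\frac{\dd\omega(A_1)\cdots\dd\omega(A_{2j})}{\sqrt{q_1\cdots q_j}},\qquad \F(\kappa)=\sum_{j\ge0}\F_j .
\end{equation}
On the domain of integration $\alpha_i\ge i$. Hence $\F_j=0$ when $j\kappa^2\ge1$, and the sum has finitely many terms.

\begin{theorem}[Two obstacles at any distance]\label{thm.main}
Let $L>2R$ and $\vartheta\ge2$, and let $h\to0$ through values for which $\mu_2-\mu_1\ge h^\vartheta$. For small $h$, the spectrum of $\Lh^V$ in $(-\infty,\frac{\mu_1+\mu_2}2]$ consists of two simple eigenvalues. The ground state is even under $x\mapsto-x$, and
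\[ \lambda_2-\lambda_1=\F(\kappa)\,\Delta_h\,(1+o(1)).\]
With $L_*=\sqrt{2+\sqrt5}\,R\approx2.058R$, we have $\F(\kappa)=1$ if $L\ge L_*$, and $1<\F(\kappa)<\infty$ if $2R<L<L_*$. Moreover $\F(\kappa)\to\infty$ as $L\to2R$.
\end{theorem}

The theorem applies along every $e_0$-sequence with $e_0\ne\frac12$. In that case
\[ K^{2m}e^{-N\kappa/2}\sim K^{2\mathcal C_2-2e_0}e^{-S_h(L)/h},\qquad S_h(L)=\tfrac{BL}4\sqrt{L^2-4R^2}-\big(BR^2+2\sqrt{h\Theta_0BR^2}\big)\ln K .\]
So the action $S_h$ found in \cite{FM} is correct for all disjoint discs, while the prefactor for distant discs persists exactly down to $L_*$. The term $\F_j$ accounts for a wave that is reflected $2j$ times between the discs.

\medskip
\noindent\textbf{Remark.} The formulas of \cite{FM} are stated with $h$ where \eqref{eq.Delta} has $h^{3/2}$. In Appendix B of that paper, the interaction coefficient is written as a flux through $\{x_1=0\}$. In the notation used there, the two terms containing the vector potential add up to $iBh\int x_2\Phi_\ell\overline{\Phi_r}\,\dd x_2$, and this integral is left out. At the complex critical point it cancels the leading order of the other terms. Our proof does not rely on that computation.
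\medskip

When $\mu_1=\mu_2$, there are four nearby eigenvalues. They are studied for $L>6R$ in \cite[Theorem 4]{FM}, where it is asked whether $\lambda_2=\lambda_3$. The answer is negative.

\begin{theorem}[Two obstacles at a crossing]\label{thm.crossing}
Let $L\ge3R$, and let $h\to0$ through values for which $\mu_1=\mu_2$. For small $h$, the spectrum of $\Lh^V$ in $(-\infty,\frac{\mu_1+\mu_3}2]$ consists of four simple eigenvalues, and
\[ \lambda_2-\lambda_1\sim\lambda_4-\lambda_3\sim\frac{1+K^2}2\,\Delta_h,\qquad \lambda_3-\lambda_2\sim\frac{K^2}{(1+K^2)\kappa N}\,\Delta_h .\]
\end{theorem}

We do not treat crossings with $L<3R$, nor the lattice of obstacles considered in \cite{F,FM}.

\subsection{Organization of the paper}

Section \ref{sec.single} describes the reflection on one disc. Like \cite{FSW22,M,FMR,FM}, it rests on integral formulas for Kummer functions. In Section \ref{sec.reduction} we reduce the spectral problem to an exact multiple scattering series. Boundary integral equations are standard for magnetic billiards \cite{HoS}, as are scattering expansions for discs without field \cite{Wi}. The theorems are proved in Section \ref{sec.proof}.

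The asymptotics of the series are obtained in the appendices. Appendix \ref{app.phase} constructs complex contours which capture the oscillations of all terms at once. Appendix \ref{app.coeff} shows that each term concentrates at the complex critical point used in \cite{FM}, and Appendix \ref{app.gauss} computes the limits. The two main new ingredients are these contours and the positivity of $\omega$, which rules out cancellations between the terms.

\section{The single obstacle operator}\label{sec.single}

\subsection{Fourier decomposition}

We center the gauge at the disc, use the coordinate $z=(x_1+ix_2)/R$, and multiply the operator by $R^2/h^2$. The spectral parameter of $\Lh$ is written
\[\lambda=(1-2a)Bh.\]
For Theorem \ref{thm.main} we set $\cI=\{m\}$ and $\lambda_*=\frac{\mu_1+\mu_2}2$. For Theorem \ref{thm.crossing} we set $\cI=\{m,m+1\}$, $\lambda_*=\frac{\mu_1+\mu_3}2$ and $\vartheta=2$. We assume $0\le\lambda\le\lambda_*$, so that $a\in[\frac{a_0}2,\frac12]$ for small $h$. The value of $a$ corresponding to $\mu_1$ is called $a_1$, and $a_1\to a_0$. Constants $c,C>0$ do not depend on $h$, $a$ or the angular momenta.

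With the notation of \cite[Chapter 13]{DLMF}, the regular solution and the decaying solution of angular momentum $n\in\Z$ are
\begin{equation}\label{eq.sol}
e^{-N|z|^2/2}z^n\,\mathbf M(a,n+1,N|z|^2),\qquad e^{-N|z|^2/2}z^n\,U(a,n+1,N|z|^2).
\end{equation}
Let $\mathbf M_n,U_n>0$ be the values of the two Kummer functions at $|z|=1$. Let $\Lambda^i_n$ and $-\Lambda^e_n$ be the logarithmic radial derivatives of the two solutions there. Thus $\Lambda_n^e$ vanishes at $a_1$ for $n\in\cI$. The Wronskian gives
\begin{equation}\label{eq.wr}
\Lambda^e_n+\Lambda^i_n=\frac{2e^NN^{-n}}{\Gamma(a)\mathbf M_nU_n}.
\end{equation}
For $n\notin\cI$ we define $\mathsf t_n=\Lambda^i_n(\Lambda^e_n+\Lambda^i_n)/\Lambda^e_n$.

\begin{lemma}\label{lem.rough}
For all $n\in\Z$ we have $\Lambda^e_n+\Lambda^i_n\ge c$. For $n\notin\cI$ we have $|\mathsf t_n|+|\partial_a\mathsf t_n|\le(N+|n|)^C$.
\end{lemma}

\begin{proof}
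Let $\mathfrak q(f)=\int(|f'|^2+(\frac nr-Nr)^2|f|^2)\,r\,\dd r$. The numbers $\Lambda^e_n$ and $\Lambda^i_n$ are the minima of $\mathfrak q(f)-2N(1-2a)\|f\|^2$ under the constraint $f(1)=1$, on $(1,\infty)$ and on $(0,1)$ respectively. A test function of width $(N+|n|)^{-1}$ bounds both from above by $C(N+|n|)$.

On $(0,\infty)$ we have $\mathfrak q(f)\ge2N\|f\|^2$, so the trace inequality gives $\Lambda^e_n+\Lambda^i_n\ge c$. Hence both numbers are $O(N+|n|)$, and this holds for all $a\in[\frac{a_0}4,1]$. They are concave in $a$, so their derivatives are $O(N+|n|)$ too.

If $n\notin\cI$, the spectrum of the $n$-th fiber of $\Lh^0$ lies above $\mu:=2\lambda_*-\mu_1$. The trace inequality then gives $\Lambda^e_n\ge c(1-\lambda/\mu)\ge cN^{-\vartheta}$.
\end{proof}

We use the integral formulas
\begin{equation}\label{eq.int}
\begin{aligned}
\Gamma(a)U_n&=\int_1^\infty e^{N(1-w)}(w-1)^{a-1}w^{n-a}\,\dd w,\\
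\Gamma(a)\Gamma(n+1-a)\mathbf M_n&=\int_0^1e^{Nw}w^{a-1}(1-w)^{n-a}\,\dd w,
\end{aligned}
\end{equation}
the second for $\Re n\ge0$. Let $\mathfrak u(n)$ and $\mathfrak m(n)$ be the same integrals with the additional factors $2Nw-N-n$ and $2Nw-N+n$ respectively. They equal the quantities \eqref{eq.int} multiplied by $\Lambda_n^e$ and $\Lambda^i_n$. Put
\[\beta_n=\big(\tfrac12\Gamma(a)N^a\big)^{1/2}\,\Gamma(n+1-a)\mathbf M_n,\qquad \mathfrak e(n)=e^NN^{a-n}\Gamma(n+1-a).\]
By \eqref{eq.wr},
\[ T(n):=\beta_n^2\mathsf t_n=\frac{\mathfrak e(n)\mathfrak m(n)}{\mathfrak u(n)},\qquad \Upsilon_n:=\beta_n^2\Lambda^i_n(\Lambda^e_n+\Lambda^i_n)=\frac{\mathfrak e(n)\mathfrak m(n)}{\Gamma(a)U_n}.\]

The function
\begin{equation}\label{eq.v}
v_a(\nu)=D_{-a}(\nu)=\frac{e^{-\nu^2/4}}{\Gamma(a)}\int_0^\infty e^{-\nu s-s^2/2}s^{a-1}\dd s
\end{equation}
solves $v_a''=(\frac{\nu^2}4+a-\frac12)v_a$. Write $n=N+\nu\sqrt N$, and substitute $w=1+s/\sqrt N$ and $w=s/\sqrt N$ in the two integrals. Dominated convergence and Stirling's formula give $\mathfrak e(n)/\sqrt{2\pi N}\to e^{\nu^2/2}$ and
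\begin{equation}\label{eq.lim}
\begin{aligned}
N^{\frac a2}U_n&\to e^{\nu^2/4}v_a(-\nu),& N^{\frac{a-1}2}\mathfrak u(n)&\to-2\Gamma(a)e^{\nu^2/4}v_a'(-\nu),\\
N^{\frac a2}\Gamma(n+1-a)\mathbf M_n&\to e^{\nu^2/4}v_a(\nu),& N^{\frac{a-1}2}\mathfrak m(n)&\to-2\Gamma(a)e^{\nu^2/4}v_a'(\nu).
\end{aligned}
\end{equation}
The convergence is locally uniform for complex $\nu$ and $\Re a>0$, so we may differentiate in $a$.

The de Gennes minimum is attained at the parameter $\sqrt{\Theta_0}$ \cite[Section 3.2]{FH}. For $v=v_{a_0}$ this means that
\begin{equation}\label{eq.dG}
v'(-\xi)=v''(-\xi)=0.
\end{equation}
We also have
\[\partial_a(-v_a'/v_a)(-\xi)=v_a(-\xi)^{-2}\int_{-\xi}^\infty v_a^2,\qquad \mathcal W:=-v'(\nu)v(-\nu)-v(\nu)v'(-\nu)=\frac{\sqrt{2\pi}}{\Gamma(a_0)}.\]
It follows that, for $n\in\cI$, we have $\beta_n\asymp1$ and $\partial_a\Lambda^e_n\asymp\sqrt N$ uniformly in $a$, and
\begin{equation}\label{eq.ratio}
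\frac{\Upsilon_n}{\partial_a\Lambda^e_n}\sim\frac{2\pi\sqrt N\,e^{\xi^2/2}}{\Gamma(a_0)\int_{-\xi}^\infty v^2}\qquad\text{if }a\to a_0.
\end{equation}

\subsection{Positivity of the reflection coefficient}

\begin{lemma}\label{lem.tau}
We have $\xi>1$, and $v'(-\xi-x)\ne0$ for $|\arg x|<\frac\pi4$. Formula \eqref{eq.tau} holds with a positive measure $\omega$ on $(1,\infty)$. This measure has infinite mass, and $\omega((1,A))>0$ for every $A>1$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of functions of $x>0$ of the form $\int_{[0,\infty)}e^{-Ax^2/2}\dd\omega(A)$ with $\omega\ge0$. It is stable under products and convergent positive superpositions. It contains $e^{-cx}$ for $c\ge0$, and hence also $(1+cx)e^{-cx}=c^2\int_x^\infty ye^{-cy}\dd y$ for $c>0$.

Set $P(\nu)=v(\nu)v(-\nu)/\mathcal W$ and $\Psi(x)=-P'(\xi+x)$. Since $1+P'(\nu)=-2v(\nu)v'(-\nu)/\mathcal W$, we have
\begin{equation}\label{eq.renewal}
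\tau(x)=\frac{-(v^2)'(\xi+x)}{\mathcal W\,(1-\Psi(x))}.
\end{equation}
By \eqref{eq.dG}, $\Psi(0)=1$ and $P''(\xi)=0$.

1. The function $P$ is the diagonal of the Green function of $-\partial_\nu^2+\frac{\nu^2}4+a_0-\frac12$. By Mehler's formula,
\[P(\nu)=\int_0^\infty e^{(\frac12-a_0)t}(4\pi\sinh t)^{-1/2}e^{-\frac{\nu^2}2\tanh\frac t2}\,\dd t=\int_1^\infty w(\sigma)\gamma_\sigma(\nu)\,\dd\sigma,\]
where $\sigma=\coth\frac t2$, $\gamma_\sigma(\nu)=(2\pi\sigma)^{-1/2}e^{-\nu^2/2\sigma}$ and $w(\sigma)=(\sigma+1)^{-a_0}(\sigma-1)^{a_0-1}$. As $\gamma_\sigma''(\xi)$ has the sign of $\xi^2-\sigma$, the equality $P''(\xi)=0$ forces $\xi>1$.

2. We show that $\Psi\in\mathcal G$. A Laplace transform in $\sigma$ shows that $-\gamma'_\sigma(\xi+x)=\int_0^\sigma\gamma_s(x)\gamma''_{\sigma-s}(\xi)\,\dd s$ for $x\ge0$. By Fubini's theorem,
\[\Psi(x)=\int_0^\infty\gamma_s(x)\phi(s)\,\dd s,\qquad \phi(s)=\int_{\max(1,s)}^\infty w(\sigma)\gamma''_{\sigma-s}(\xi)\,\dd\sigma .\]
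We integrate by parts, using $\gamma_\sigma''=2\partial_\sigma\gamma_\sigma$ and $w'<0$. For $s>1$ this gives $\phi(s)>0$ at once. For $s=1-\delta$ with $0<\delta\le1$, it gives
\[\phi(s)=2\int_0^\infty|w'(1+u)|\big(\gamma_{u+\delta}(\xi)-\gamma_\delta(\xi)\big)\dd u=2\gamma_\delta(\xi)\,\chi(1/\delta),\]
where
\[\chi(b)=\int_0^\infty|w'(1+u)|\Big(\int_\R\gamma_u(y)e^{-b(y^2-2\xi y)/2}\dd y-1\Big)\dd u .\]
The bracket is bounded and is $O(u)$ near $0$, so $\chi$ is finite on $[0,\infty)$. It is strictly convex, and $\chi(0)=0$. Also $\chi(1)=0$, because $\phi(0)=P''(\xi)=0$. Thus $\chi>0$ on $(1,\infty)$, and $\phi>0$ on $(0,1)$.

So $\Psi\in\mathcal G$, and $|\Psi(x)|<\Psi(0)=1$ for $|\arg x|<\frac\pi4$. This proves that $v'(-\xi-x)\neq0$ in that sector, and that $(1-\Psi)^{-1}=\sum_j\Psi^j\in\mathcal G$.

3. By \eqref{eq.v}, $v(\nu)^2$ is a positive superposition of the functions $e^{-\nu^2/2-\nu s}$ with $s>0$. Therefore $-(v^2)'(\xi+x)$ is a positive superposition of the functions
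\[ (1+x/c)\,e^{-x/c}\cdot e^{-(c-1/c)x}\cdot e^{-x^2/2},\qquad c=\xi+s>1,\]
which belong to $\mathcal G$. By \eqref{eq.renewal}, $\tau\in\mathcal G$.

Finally, \eqref{eq.v} gives $\ln\tau(x)=-\frac{x^2}2-\xi x+O(\ln x)$ as $x\to\infty$, and $\tau(x)\to\infty$ as $x\to0$. The remaining properties of $\omega$ follow.
\end{proof}

\subsection{Complex angular momenta}

Fix $\varepsilon>0$, and let $n_*\in\frac12+\Z$ be closest to $m+\varepsilon\sqrt N$.

\begin{lemma}\label{lem.sector}
Assume $a\to a_0$. For large $N$, the function $T$ is holomorphic near the sector $|\arg(n-n_*)|\le\frac\pi4$, and it satisfies $|T(n)|\le C|n-N|$ there. Moreover, locally uniformly for $|\arg x|<\frac\pi4$,
\[ (2\pi N)^{-1/2}\,T(m+x\sqrt N)\to e^{(\xi+x)^2/2}\tau(x).\]
\end{lemma}

\begin{proof}
Write $n=N+\nu\sqrt N=N\zeta$. For bounded $\nu$, the claims follow from \eqref{eq.lim} and Lemma \ref{lem.tau}. We may thus assume that $|\nu|$ is large. By symmetry and continuity we may also assume $\Im n>0$. Since $|e^{Nw}(1-w)^{n-a}|\le e^{-Nw^2/2}$ on $[0,1]$, we have
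\[|\mathfrak m(n)|\le CN^{(1-a)/2}|\nu|.\]

In the integral $\mathfrak u(n)$ we move the path through the upper half-plane. The new path is the segment from $1$ to $0$, followed by the ray $w=\zeta\rho$, $\rho>0$. The segment contributes a term of modulus $|\mathfrak m(n)|$. With $\rho=1+u/\sqrt{|n|}$ and $\eta=n|n|^{-1/2}/(n-N)$, the ray contributes
\[\mathfrak e(n)(\zeta-1)^a\int(1+2\eta u)(1+\eta u)^{a-1}\dd\pi_n,\qquad \dd\pi_n=\frac{n^{n+1-a}}{\Gamma(n+1-a)}e^{-n\rho}\rho^{n-a}\dd\rho.\]
Here $\int\dd\pi_n=1$, and $|\dd\pi_n|\le Ce^{-c|u|}\dd u$ by Stirling's formula. We have $|\eta|^2\le|\nu|^{-2}+|\nu|^{-1}$, and the singularity of $(1+\eta u)^{a-1}$ is integrable. So the last integral tends to $1$ as $|\nu|\to\infty$, uniformly for large $N$.

It remains to bound $\mathfrak e(n)$ from below. By Stirling's formula, $|\mathfrak e(n)|\ge c\sqrt Ne^{N\Re\Omega(\zeta)}$, where $\Omega(\zeta)=\zeta\log\zeta-\zeta+1$. For $|\arg x|\le\frac\pi4$,
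\[\Re\Omega(1+x)=\Re\int_0^1\frac{(1-u)x^2}{1+ux}\,\dd u\ge0.\]
Since $\xi>1$, we can write $n=N+\sqrt N+Nx$ with $|\arg x|\le\frac\pi4$. As $\Omega'=\log$, we obtain
\[N\Re\Omega(\zeta)\ge\sqrt N\ln(1+\Re x)\ge\ln(1+\sqrt N\Re x)=\ln\Re\nu.\]
Hence the ray contributes at least $cN^{(1-a)/2}|\nu|^{1+a}$ in modulus, which dominates the segment. Therefore $|\mathfrak u(n)|\ge c|\mathfrak e(n)|\,|\zeta-1|^a$, and $|T(n)|\le C\sqrt N|\nu|^{1-a}$.
\end{proof}

\section{Reduction to a multiple scattering series}\label{sec.reduction}

We place the centers at $z=0$ and $z=\ell$. In our gauge the symmetry $x\mapsto-x$ becomes
\[Ju(z)=e^{N\ell(z-\bar z)/2}u(\ell-z).\]
Let $\mathcal S$ be the single layer potential on the unit circle associated with the Landau resolvent, whose kernel is
\[\frac{\Gamma(a)}{4\pi}\,e^{N(z\bar w-|z|^2/2-|w|^2/2)}\,U(a,1,N|z-w|^2).\]
On each side of the circle, $\mathcal S(e^{in\theta})$ is a multiple of one of the solutions \eqref{eq.sol}, and its trace is $e^{in\theta}/(\Lambda^e_n+\Lambda^i_n)$. Let $G_{nn'}$ be the $n'$-th Fourier coefficient of $J\mathcal S(e^{in\theta})$ on the unit circle.

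By a Hankel contour we mean a path in $\{\Re y<\ell\}$ which comes from $-\infty$ below the negative axis, turns around $0$, and returns above it. All powers are principal. We set
\[\cK(p,y)=e^{N(\ell(p+y)-py-\ell^2/2-1)}(py)^{a-m},\qquad (py)^{a-m}:=p^{a-m}y^{a-m}.\]

\begin{lemma}\label{lem.G}
The matrix $G$ is real and symmetric. For $K^{-1}<\varrho\le1$,
\begin{gather}
|G_{nn'}|+|\partial_aG_{nn'}|\le Ce^{-cN-(|n|+|n'|)/N},\label{eq.G1}\\
|G_{nn'}|\le C_\varrho\,\varrho^{-n-n'}e^{N(2\ell\varrho-\varrho^2-\ell^2/2-1)}.\label{eq.G2}
\end{gather}
With integrals over Hankel contours, we have for $n'\ge0$
\begin{align}
G_{nn'}&=\frac{\Gamma(n'+1-a)\mathbf M_{n'}}{U_n(\Lambda^e_n+\Lambda^i_n)}\int e^{N(\ell y-\ell^2/2)}(\ell-y)^{n-a}y^{a-n'}\frac{\dd y}{2\pi iy}&&(n\in\Z),\label{eq.G3}\\
G_{nn'}&=\beta_n\beta_{n'}\iint\cK(p,y)\,p^{m-n}y^{m-n'}\frac{\dd p}{2\pi ip}\frac{\dd y}{2\pi iy}&&(n\ge0).\label{eq.G4}
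\end{align}
\end{lemma}

\begin{proof}
By the formula for the kernel,
\[\sum_{n,n'}G_{nn'}p^ny^{n'}=\tfrac12\Gamma(a)\,e^{N(\ell(p+y)-py-\ell^2/2-1)}\,U\big(a,1,N(\ell-p-y^{-1})(\ell-y-p^{-1})\big).\]
This function is real and symmetric. On the torus $|p|=|y|=\varrho$, both factors in the argument of $U$ have real part at least $\ell-\varrho-\varrho^{-1}>0$. So $U$ and $\partial_aU$ are holomorphic and bounded near this torus. On it, $\Re(\ell(p+y)-py)$ is maximal at $p=y=\varrho$, because $2\varrho\le\ell$. Cauchy's inequalities give \eqref{eq.G2}. With the radii $e^{\pm1/N}$ they give \eqref{eq.G1}, with $c=(\ell-2)^2/2$.

For \eqref{eq.G3}, apply $J$ to the decaying solution in \eqref{eq.sol}, and expand the result near $0$ in the regular solutions. Remove the factor $e^{-N|z|^2/2}$, and put $\bar z=0$ in the Taylor series. The regular solution of momentum $n'$ becomes $z^{n'}/n'!$ if $n'\ge0$, and $0$ otherwise. The function being expanded becomes
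\[e^{N(\ell z-\ell^2/2)}(\ell-z)^nU(a,n+1,N\ell(\ell-z))=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}\psi(z-s)\,\dd s,\]
where $\psi(y)=e^{N(\ell y-\ell^2/2)}(\ell-y)^{n-a}$. The coefficient of the $n'$-th regular solution is therefore
\[\frac1{\Gamma(a)}\int_0^\infty s^{a-1}\psi^{(n')}(-s)\,\dd s=\Gamma(n'+1-a)\int\psi(y)\,y^{a-n'}\frac{\dd y}{2\pi iy}.\]
This proves \eqref{eq.G3}. Formula \eqref{eq.G4} follows from \eqref{eq.wr} and Hankel's formula
\begin{equation}\label{eq.hankel}
\int e^{Np(\ell-y)}p^{a-n}\frac{\dd p}{2\pi ip}=\frac{(N(\ell-y))^{n-a}}{\Gamma(n+1-a)} .\qedhere
\end{equation}
\end{proof}

Let $\mathsf t$ be the diagonal matrix with entries $\mathsf t_n$ for $n\notin\cI$, and $0$ for $n\in\cI$. The interaction coefficients are
\[W_k(n,n')=\frac{\big(G(\mathsf tG)^{k-1}\big)_{nn'}}{\beta_n\beta_{n'}},\qquad n,n'\in\cI,\quad k\ge1.\]
By Lemma \ref{lem.rough} and \eqref{eq.G1},
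\begin{equation}\label{eq.Wrough}
|W_k|+|\partial_aW_k|\le e^{-ckN}.
\end{equation}

\begin{proposition}\label{prop.secular}
For small $h$, the space $\ker(\Lh^V-\lambda)\cap\ker(J\mp1)$ is isomorphic to the space of solutions $(x_n)_{n\in\cI}$ of
\begin{equation}\label{eq.secular}
\Lambda^e_nx_n=\Upsilon_n\sum_{n'\in\cI}\sum_{k\ge1}(\pm1)^kW_k(n,n')\,x_{n'},\qquad n\in\cI.
\end{equation}
\end{proposition}

\begin{proof}
Since $\lambda<Bh$, the Dirichlet problem in each disc is uniquely solvable. An eigenfunction with $Ju=\pm u$ therefore has a unique continuous extension which solves the equation inside the discs. Its normal derivative jumps across the two circles, so $u=\mathcal S\varphi\pm J\mathcal S\varphi$ for a unique smooth density $\varphi$. Conversely, if such a function vanishes outside the discs, then it vanishes inside, and $\varphi=0$.

The function $J\mathcal S\varphi$ is a regular solution in the unit disc. Hence the Neumann condition on the unit circle reads
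\[\Lambda^e_n\varphi_n=\pm\Lambda^i_n(\Lambda^e_n+\Lambda^i_n)(G\varphi)_n,\qquad n\in\Z.\]
The condition on the other circle follows by symmetry. The matrix $\mathsf tG$ has exponentially small norm on $\ell^\infty(\Z)$, so the equations with $n\notin\cI$ can be solved by a Neumann series. The resulting $\varphi_n$ decay exponentially in $|n|$. The remaining equations are \eqref{eq.secular}, with $x_n=\beta_n\varphi_n$.
\end{proof}

Let $z_-<z_+$ be the roots of $z^2-\ell z+m/N$, and put $\cK_\pm=\cK(z_\pm,z_\pm)$. Then $z_\pm\to K^{\pm1}$. If $a\to a_0$, Taylor's formula in $m/N$ gives
\begin{equation}\label{eq.Kpm}
\cK_-\sim K^{2m-2a_0}\exp\Big(-\frac{N\kappa}2-\frac{\xi^2K^2}{K^2-1}\Big),\qquad \cK_+\cK_-\to e^{-\xi^2}.
\end{equation}
The next proposition is proved in the appendices.

\begin{proposition}\label{prop.W}
Let $L>2R$ and assume $a\to a_0$. For each $j\ge0$, the number $\F_j$ is finite, and
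\[W_{2j+1}(m,m)=\frac{K\,\cK_-}{2\pi\sqrt\kappa\,N}\,\big(\F_j+o(1)\big).\]
If $\cI=\{m,m+1\}$, we also have
\[W_1(m+1,m+1)\sim K^2W_1(m,m),\qquad \det W_1\sim-\frac{K^2}{\kappa N}\,W_1(m,m)^2.\]
\end{proposition}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.crossing}}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Here \eqref{eq.secular} is the scalar equation $X(a)=\pm Y(a)$, where
\[X=\Lambda^e_m-\Upsilon_m\sum_{k\text{ even}}W_k,\qquad Y=\Upsilon_m\sum_{k\text{ odd}}W_k.\]
The function $\Lambda^e_m$ vanishes at $a_1$ and has derivative of order $\sqrt N$. The other terms and their derivatives are exponentially small, by \eqref{eq.Wrough}. The point $a_1$ is at distance at least $N^{-C}$ from the ends of our interval of values of $a$. So each of the two equations has exactly one root $a_\pm$, and $a_\pm\to a_0$. This gives the two eigenvalues.

By \eqref{eq.Wrough} and \eqref{eq.Kpm}, the terms of $Y$ beyond some fixed order $k$ are negligible. We apply the mean value theorem to $X(a_+)-X(a_-)=Y(a_+)+Y(a_-)$. Proposition \ref{prop.W} and \eqref{eq.ratio} then give
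\[2Bh(a_+-a_-)\sim4Bh\cdot\frac{2\pi\sqrt N\,e^{\xi^2/2}}{\Gamma(a_0)\int_{-\xi}^\infty v^2}\cdot\frac{K\,\cK_-}{2\pi\sqrt\kappa\,N}\,\F(\kappa)\sim\F(\kappa)\Delta_h .\]
In the last step we used \eqref{eq.Kpm} and $\frac{K^2+1}{K^2-1}=\ell/\sqrt{\ell^2-4}$. As $\F\ge1$, we have $a_+>a_-$. So the even eigenvalue is the lower one, and the left side is $\lambda_2-\lambda_1$.

The condition $L\ge L_*$ is equivalent to $\kappa\ge1$. In that case $\F_j=0$ for all $j\ge1$. If $\kappa<1$, then $\F_1\ge\omega((1,\kappa^{-1}))^2$. By Lemma \ref{lem.tau}, this is positive and tends to infinity as $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.crossing}]
We first show that the terms with $k\ge2$ are negligible. Let $n\in\cI$. Since $U$ is decreasing, $|\mathcal S(e^{in\theta})|\le Ce^{N(1-r^2)/2}r^n$ at $|z|=r\ge1$. Hence
\[|G_{nn'}|\le e^{-Nd+C\sqrt N},\qquad d=\tfrac12\big((\ell-1)^2-1\big)-\ln(\ell-1).\]
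Using \eqref{eq.G1} for $|n'|\ge N^3$, we get $\sum_{k\ge2}|W_k|\le e^{-2Nd+C\sqrt N}$.

We claim that $2d>\frac\kappa2-2\ln K$ for $\ell\ge3$. At $\ell=3$ the two sides are $1.61\ldots$ and $1.42\ldots$. Their derivatives in $\ell$ satisfy $2(\ell-1)-\frac2{\ell-1}\ge\ell>\sqrt{\ell^2-4}$, which proves the claim. Thus $\sum_{k\ge2}|W_k|\le e^{-cN}\cK_-$.

A non-zero solution of \eqref{eq.secular} requires $|a-a_1|\le e^{-cN}$. In this region $\Upsilon_n>0$, and the system is given by the symmetric matrix
\[\operatorname{diag}(\Lambda^e_n/\Upsilon_n)-\sum_{k\geq1}(\pm1)^kW_k.\]
Its derivative in $a$ is positive definite. So it is singular for exactly two values of $a$, counted with the dimension of the kernel, and these satisfy $|a-a_1|\le N^C\cK_-$. For such $a$ the matrix equals
\[(a-a_1)\mathbf D\mp W_1(a_1)+O(e^{-cN}\cK_-),\qquad \mathbf D=\operatorname{diag}(\partial_a\Lambda^e_n/\Upsilon_n)\big|_{a=a_1}.\]
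Up to $O(e^{-cN}\cK_-)$, the four eigenvalues are therefore $\mu_1\mp\epsilon_1$ and $\mu_1\mp\epsilon_2$, where $\epsilon_1,\epsilon_2$ are the eigenvalues of $2Bh\,\mathbf D^{-1}W_1(a_1)$. By \eqref{eq.ratio} and Proposition \ref{prop.W},
\[\epsilon_1+\epsilon_2\sim\frac{1+K^2}2\Delta_h,\qquad \epsilon_1\epsilon_2\sim-\frac{K^2}{4\kappa N}\Delta_h^2 .\]
The theorem follows.
\end{proof}

\appendix

\section{Analysis of the phase}\label{app.phase}

In this appendix $K>1$ is arbitrary and $\ell=K+K^{-1}$. The phase in \eqref{eq.G4} is modeled on
\[\Phi(p,y)=\ell(p+y)-py-\log p-\log y,\]
which has critical points at $(K,K)$ and $(K^{-1},K^{-1})$.

\begin{lemma}\label{lem.contour}
There is an even, $2\pi$-periodic function $r_K$ with values in $(1,K]$ such that the following holds.
\begin{enumerate}
\item We have $r_K(0)=K$, and $-1\le(\ln r_K)'\le0$ on $(0,\pi]$. Locally uniformly in $K$, this derivative tends to $-1$ as $\theta\to0^+$. The map $K\mapsto\ln r_K$ is locally Lipschitz for the uniform norm.
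\item Let $\mathcal C^\pm_K$ be the Hankel contour formed by the loop $r_K(\theta)^{\pm1}e^{i\theta}$, $|\theta|\le\pi$, and two tails along the negative axis. Then
\[\Re\Phi(p,y)\le\Phi(K^{\pm1},K^{\pm1}),\qquad p,y\in\mathcal C^\pm_K.\]
One may subtract $|p|/K$ from the right side if $p$ is on a tail, and likewise for $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(p)=\Phi(p,p)$ and $g(p)=\frac12f'(p)=\ell-p-p^{-1}$. We will use the identities
\begin{equation}\label{eq.id}
\Phi(p,y)=\tfrac12\big(f(p)+f(y)+(p-y)^2\big),\qquad f(p)+f(p^{-1})=\ell^2+2-g(p)^2 .
\end{equation}

1. \emph{A level curve.} With $x=\Re p$, we have $\Re f(p)=2\ell x-2x^2+|p|^2-\ln|p|^2$. The function $f$ increases on $[1,K]$. So for each $x\in[\frac\ell2,K)$ there is a unique $p$ with $\Re p=x$, $\Im p>0$ and $\Re f(p)=f(K)$. Its modulus increases with $x$ and lies in $(1,K)$. These points form an arc from $K$ to a point $p_1$ with $\Re p_1=\frac\ell2$.

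On the arc, $\Re g\ge\ell-|p|-|p|^{-1}>0$ and $\Im g<0$. Put $\phi=-\arg g\in(0,\frac\pi2)$ and $\theta=\arg p$. The unit tangent, oriented away from $K$, is $ie^{i\phi}$.

We claim that $\phi<\frac\pi4$, that is, $H:=\Re((1-i)g)>0$. The derivative of $H$ along the arc is
\[\sqrt2\,\Re\big(e^{i(\pi/4+\phi)}(p^{-2}-1)\big).\]
The number $p^{-2}-1$ lies in the open third quadrant. So this derivative is positive wherever $\phi\ge\frac\pi4$, that is, wherever $H\le0$. If $H\le0$ at some point, then $H$ would keep decreasing on the way back to $K$. This contradicts $H(K)=0$, and the claim follows.

Moreover $\Im(pg)=(\ell-2x)\Im p\le0$, with equality at $p_1$. Thus
\begin{equation}\label{eq.angles}
0<\theta\le\phi<\tfrac\pi4,\qquad \frac{\dd\ln|p|}{\dd\theta}=-\tan(\phi-\theta).
\end{equation}

We define $r_K(\theta)=|p|$ on the arc, and $r_K(\theta)=|p_1|$ for $\arg p_1\le\theta\le\pi$. The point $K$ is a non-degenerate critical point of $f$, and $f''(K)$ is real. By the Morse lemma with parameters, the arc is smooth up to $K$, depends smoothly on $K$, and satisfies $\phi\to\frac\pi4$ there. The point $p_1$ also depends smoothly on $K$. This proves (1).

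2. \emph{The diagonal.} On the arc we have $\Re f(p)=f(K)$ and $\Re g^2\geq0$. By \eqref{eq.id}, $\Re f(1/\bar p)\le f(K^{-1})$. On the circular parts of both loops we have $\Re p\le\frac\ell2$, and so
\[\partial_\theta\Re f=-2(\ell-2\Re p)\Im p\le0\qquad\text{for }0\le\theta\le\pi.\]
Hence $\Re f\le f(K^{\pm1})$ on the loop of $\mathcal C^\pm_K$.

3. \emph{Arguments in $[-\frac\pi4,\frac\pi4]$.} The angle between the tangent and the vertical is $\phi$ on the arc, $2\theta-\phi$ on its image under $p\mapsto1/\bar p$, and $\theta$ on the circles. By \eqref{eq.angles} it is at most $\frac\pi4$ in absolute value, as long as $|\theta|\le\frac\pi4$. So $\Re(p-y)^2\le0$ for any two points of this part of $\mathcal C^\pm_K$. For such points, (2) follows from \eqref{eq.id} and step 2.

4. \emph{The rest of the contour.} We have $|\arg(\ell-y)|\le\frac\pi4$ for all $y\in\mathcal C^\pm_K$. Indeed, this is clear on the tails. It is also clear when $|y|\le\ell/\sqrt2$, which covers the loop of $\mathcal C_K^-$ and the circle of radius $|p_1|<\ell/\sqrt2$. On the arc, $\Re y+\Im y$ increases up to $\Re p_1+\Im p_1<\ell$.

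For fixed $y$, the part of $\Re\Phi$ which depends on $p$ is $\Re(p(\ell-y))-\ln|p|$. If $|\arg p|>\frac\pi4$, this does not decrease when $p$ is replaced by the point of the loop with argument $\pm\frac\pi4$ on the same side. If $p$ is on a tail, it increases by at least $|p|\Re(\ell-y)\ge|p|/K$. Doing the same with $y$ reduces (2) to step 3.
\end{proof}

\section{Estimates on the interaction coefficients}\label{app.coeff}

We assume $a\to a_0$ and fix $k=2j+1$. The number $\varepsilon$ in the definition of $n_*$ is chosen small, depending only on $K$. We write $W_k(m,m)=W_k^>+W_k^<$, where $W_k^>$ collects the terms in which all $k-1$ intermediate momenta exceed $n_*$.

\subsection{Summation over large momenta}

For $\Re\sigma>0$, let
\[\cT(\sigma)=\sum_{n>n_*}T(n)e^{-(n-m)\sigma}.\]
By \eqref{eq.G4},
\begin{equation}\label{eq.chain}
W_k^>=\int\prod_{i=1}^k\cK(p_i,y_i)\prod_{i=1}^{k-1}\cT(\log y_i+\log p_{i+1})\prod_{i=1}^k\frac{\dd p_i}{2\pi ip_i}\frac{\dd y_i}{2\pi iy_i},
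\end{equation}
where the Hankel contours stay outside a circle of radius larger than $1$.

We continue $\cT$ by Lindel\"of's method \cite{L}. For $0\le\Im\sigma\le2\pi$, Lemma \ref{lem.sector} and the residue theorem give
\[\cT(\sigma)=\Big(\int_0^{\infty e^{-i\pi/4}}-\int_0^{\infty e^{i\pi/4}}\Big)\frac{T(n_*+w)\,e^{-(n_*-m+w)\sigma}}{1+e^{-2\pi iw}}\,\dd w .\]
So $\cT$ extends holomorphically and $2\pi i$-periodically to the set where
\[\delta(\sigma):=\Re\sigma+\operatorname{dist}(\Im\sigma,2\pi\Z)>0.\]
The same formula shows that
\begin{equation}\label{eq.Tbound}
|\cT(\sigma)|\le CNe^{-(n_*-m)\Re\sigma}\qquad\text{if }\delta(\sigma)\ge\tfrac14N^{-1/2}.
\end{equation}

Next, $\sqrt N\ln(z_+z_-)\to\xi$. We rescale $w$ by $\sqrt N$. When $\Im s\geq 0$ the upper ray contributes only $O(\sqrt N)$, and the case $\Im s\leq0$ follows by conjugation. Locally uniformly for $\Re s+|\Im s|>-\xi$, we obtain
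\begin{equation}\label{eq.Tlim}
\frac1N\,\cT\Big(\ln(z_+z_-)+\frac s{\sqrt N}\Big)\to e^{\xi^2/2}\,\cT_0(s),\qquad \cT_0(s)=\sqrt{2\pi}\int_\varepsilon^\infty e^{x^2/2}\tau(x)e^{-xs}\dd x .
\end{equation}
Here $\cT_0$ is continued by turning the path to $\varepsilon+e^{\mp i\pi/4}\R_+$ when $\pm\Im s\ge0$. It satisfies $|\cT_0(s)|\le Ce^{-\varepsilon\Re s}$ for $\Re s+|\Im s|\ge-1$.

\subsection{Deformation of the contours}

Let $n_-=m-\varepsilon\sqrt N$ and $n_+=m+2\varepsilon\sqrt N$. Define $K_\pm>1$ by $K_\pm+K_\pm^{-1}=\ell\sqrt{N/n_\pm}$, and set
\[\cH_\pm=\sqrt{n_\pm/N}\;\mathcal C^\pm_{K_\pm}.\]
In \eqref{eq.chain} we move $p_i$ and $y_i$ to $\cH_-$ for odd $i$, and to $\cH_+$ for even $i$. Each factor $\cT$ then couples a point of $\cH_-$ with a point of $\cH_+$.

To justify this, we use the loops $\sqrt{n_\pm/N}\,r_{K_\pm}(\theta)^{\pm t}e^{i\theta}$, with $t$ going from $0$ to $1$. The functions $\ln r_{K_\pm}$ are even, periodic and $1$-Lipschitz. By Lemma \ref{lem.contour}(1), every argument $\sigma$ of $\cT$ therefore satisfies
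\[\delta(\sigma)\ge\tfrac12\ln\frac{n_+n_-}{N^2}-C|K_+-K_-|\ge\frac{\xi-C\varepsilon-o(1)}{\sqrt N}\ge\frac1{2\sqrt N}\]
during the whole deformation. On the tails $\Re\sigma$ is only larger, and $\cK$ decays exponentially. So Cauchy's theorem applies.

Let $\mathsf p_\pm$ be the point where $\cH_\pm$ crosses the positive axis. It is a root of $z^2-\ell z+n_\pm/N$. In the local coordinate $p=z_\pm e^{s/\sqrt N}$, it converges to
\[s_-=-\frac{\varepsilon}{1-K^{-2}},\qquad\text{respectively}\qquad s_+=-\frac{2\varepsilon}{K^2-1}.\]
We parametrize the loops by $\theta=u/\sqrt N$. In the local coordinate they converge, together with their derivatives, to the wedges
\[\cV_\pm=\{s_\pm\mp|u|+iu:\ u\in\R\},\]
oriented upwards. Writing also $y=z_\pm e^{t/\sqrt N}$, Taylor's formula gives
\[\cK(p,y)/\cK_\pm\to e^{Q_\pm(s,t)},\qquad Q_\pm(s,t)=\tfrac12(s^2+t^2)-K^{\pm2}st .\]

We now bound the integrand. The dilation by $\sqrt{n_\pm/N}$ turns $N(\ell(p+y)-py)-n_\pm(\log p+\log y)$ into $n_\pm\Phi$ plus a constant, where $\Phi$ is the phase associated with $K_\pm$. Lemma \ref{lem.contour}(2) therefore gives
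\begin{equation}\label{eq.Kbound}
|\cK(p,y)|\le C\,\cK_\pm\,\big|py/\mathsf p_\pm^2\big|^{\,n_\pm-m},\qquad p,y\in\cH_\pm,
\end{equation}
with an additional factor $e^{-cN|p|}$ or $e^{-cN|y|}$ for a variable on a tail.

Combine this with \eqref{eq.Tbound}, noting that $\mathsf p_+\mathsf p_-\ge1$. Each variable on $\cH_-$ carries at most the weight $|p/\mathsf p_-|^{-\varepsilon\sqrt N}$. Each variable on $\cH_+$ carries the weight $|p/\mathsf p_+|^{n_+-n_*}$. By Lemma \ref{lem.contour}(1), both weights are at most $e^{-c|u|}$ on the loops. The tails are negligible. Dominated convergence, \eqref{eq.Kpm} and \eqref{eq.Tlim} now yield
\begin{equation}\label{eq.Wlim}
W_k^>=\frac{\cK_-}N\big(I_k+o(1)\big),\qquad I_k=\int\prod_{i=1}^ke^{Q_{(i)}(s_i,t_i)}\prod_{i=1}^{k-1}\cT_0(t_i+s_{i+1})\prod_{i=1}^k\frac{\dd s_i\,\dd t_i}{(2\pi i)^2}.
\end{equation}
For odd $i$ we have $Q_{(i)}=Q_-$ and $s_i,t_i\in\cV_-$. For even $i$ we have $Q_{(i)}=Q_+$ and $s_i,t_i\in\cV_+$. The integral converges absolutely, since
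\begin{equation}\label{eq.Qbound}
|e^{Q_-}|\le Ce^{-\varepsilon\Re(s+t)}\ \text{ on }\cV_-^2,\qquad |e^{Q_+}|\le Ce^{2\varepsilon\Re(s+t)}\ \text{ on }\cV_+^2 .
\end{equation}

As $K^{-2}<1$, we may open both wedges $\cV_-$ simultaneously to vertical lines. For $x,x'\ge0$ this gives
\begin{equation}\label{eq.fwd}
\iint_{\cV_-^2}e^{Q_-(s,t)-xs-x't}\frac{\dd s\,\dd t}{(2\pi i)^2}=I_1\exp\Big(-\frac{K^2(x^2+x'^2)+2xx'}{2\kappa}\Big),\qquad I_1=\frac K{2\pi\sqrt\kappa}.
\end{equation}

This already proves the last part of Proposition \ref{prop.W}. Indeed, replacing $m$ by $m+1$ in one index of $W_1$ inserts the factor $z_-^{-1}e^{-s/\sqrt N}$ or $z_-^{-1}e^{-t/\sqrt N}$. Subtracting rows and columns, we find
\[\det W_1=\frac{K^2\cK_-^2}{N^3}\big(\langle1\rangle\langle st\rangle-\langle s\rangle\langle t\rangle+o(1)\big),\]
where $\langle\cdot\rangle$ denotes integration against $e^{Q_-}$ as in \eqref{eq.fwd}. That formula gives $\langle1\rangle=I_1$, $\langle s\rangle=0$ and $\langle st\rangle=-I_1/\kappa$.

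\subsection{Error terms}

We show that $W_k^<=O(e^{-cN}\cK_-)$. Call $n\in\Z$ \emph{low} if $n<n_*$. For low $n,n'$ let
\[Z_l(n,n')=\sum_{n_1,\dots,n_{l-1}>n_*}G_{nn_1}\mathsf t_{n_1}G_{n_1n_2}\cdots\mathsf t_{n_{l-1}}G_{n_{l-1}n'} .\]
We claim that, for odd $l$ and every $\eta>0$,
\begin{equation}\label{eq.Z}
|Z_l(n,n')|\le C_\eta(N+|n|+|n'|)^C\,e^{\eta N}\cK_- .
\end{equation}
For $l=1$ this is \eqref{eq.G2}, with $\varrho$ close to $K^{-1}$.

For $l\ge3$ we proceed as in \eqref{eq.chain}, but use \eqref{eq.G3} for the first factor. The integral $\int\cK(p_1,y)\frac{\dd p_1}{2\pi ip_1}$ is then replaced by
\[\Xi_n(y)=\frac{(\frac12\Gamma(a)N^a)^{-1/2}}{U_n(\Lambda^e_n+\Lambda^i_n)}\,e^{N(\ell y-\ell^2/2)}(\ell-y)^{n-a}y^{a-m}.\]
By \eqref{eq.int}, $U_n\ge c(N+|n|)^{-a}$. On $\cH_-$ we have $|\ell-y|\ge1$, hence $|\ell-y|^n\le|\ell-y|^{n_*}$. We apply \eqref{eq.hankel} with the index $n_*$, and use $\mathfrak e(n_*)=O(\sqrt N)$. This gives
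\[|\Xi_n(y)|\le(N+|n|)^Ce^{C\sqrt N}\int_{\cH_-}|\cK(p,y)|\,\frac{|\dd p|}{|p|}.\]
The last factor is treated in the same way, since $G$ is symmetric. The bounds \eqref{eq.Tbound} and \eqref{eq.Kbound} now prove \eqref{eq.Z}.

In $W_k^<$, cut each product at its low intermediate momenta. This produces at least two factors $Z_l$. One of them has odd length, because $k$ is odd, and we bound it by \eqref{eq.Z}. By Lemma \ref{lem.rough} and \eqref{eq.G1}, each of the others is at most $e^{-cN-(|n|+|n'|)/N}$. Every low intermediate momentum is an endpoint of one of these other factors, so the sums over low momenta cost only a power of $N$. Taking $\eta$ small gives $W_k^<=O(e^{-cN}\cK_-)$.

\section{The limiting integrals}\label{app.gauss}

The following lemma completes the proof of Proposition \ref{prop.W}.

\begin{lemma}
For every $j\ge0$ we have $I_{2j+1}=I_1\F_j$.
\end{lemma}

\begin{proof}
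For $P>0$, let
\[E(P,w)=\int_\varepsilon^\infty e^{-Px^2/2-wx}\dd x=\sqrt{2\pi/P}\;e^{w^2/2P}-\widetilde E(P,w),\]
where $\widetilde E$ is the same integral over $(-\infty,\varepsilon)$. Turning the path by $\mp\frac\pi4$, we get
\begin{equation}\label{eq.E}
|E(P,w)|\le\sqrt2\,e^{-P\varepsilon^2/2-\varepsilon\Re w}\qquad\text{if }\Re w+|\Im w|\ge1 .
\end{equation}
Also $\widetilde E(P,w)=O(e^{-\varepsilon\Re w})$ when $\Re w$ is bounded from above.

Let $I_k(b)$ be the integral in \eqref{eq.Wlim} with $\cT_0(\cdot+b)$ in place of $\cT_0$. It is holomorphic in $b$ near $[0,\infty)$. We first take $b$ large. Then $\cT_0(s+b)=\sqrt{2\pi}\int E(A-1,s+b)\,\dd\omega(A)$ by \eqref{eq.tau}, and \eqref{eq.E} allows us to take the $\omega$-integrals outside.

Accordingly, fix $A_1,A_2,\dots>1$. Let $J_j(x)$, for $x\ge0$, be the integral $I_{2j+1}$ with the $i$-th factor $\cT_0$ replaced by $\sqrt{2\pi}E(A_i-1,\cdot+b)$, and with an additional factor $e^{-xt_{2j+1}}$. We claim that $J_j=0$ unless $q_1,\dots,q_j>0$, in which case
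\begin{equation}\label{eq.J}
J_j(x)=\frac{I_1}{\sqrt{q_1\cdots q_j}}\exp\Big(-\frac12\Big(\alpha_j+\frac{K^2}\kappa\Big)x^2-c_jbx-d_jb^2\Big).
\end{equation}
Here $c_j,d_j\ge0$ do not depend on $b$ or $x$. For $j=0$ this is \eqref{eq.fwd}.

1. Assume the claim for $j-1$. In $J_j(x)$, integrate all variables except $(s,t)=(s_{2j},t_{2j})$. For large $\Re s$ and $\Re t$, we can insert the definition of the two adjacent factors $E$, and then use the formula for $J_{j-1}$ and \eqref{eq.fwd}. The result extends to $\cV_+^2$ by analytic continuation. If $J_{j-1}=0$, we find $J_j=0$. Otherwise
\[J_j(x)=\frac{2\pi I_1^2\,e^{-d_{j-1}b^2-K^2x^2/2\kappa}}{\sqrt{q_1\cdots q_{j-1}}}\;Y,\qquad Y=\iint_{\cV_+^2}e^{Q_+(s,t)}E(P_1,b_1+s)E(P_2,b_2+t)\frac{\dd s\,\dd t}{(2\pi i)^2}.\]
With $D=K^4-1=\kappa K^2$ and $\alpha=\alpha_{j-1}+A_{2j-1}$, the parameters are
\[P_1=\alpha+D^{-1},\qquad P_2=A_{2j}+D^{-1},\qquad b_1=(1+c_{j-1})b,\qquad b_2=b+x/\kappa .\]

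2. For real $t\le s_+$, the bounds \eqref{eq.Qbound} and \eqref{eq.E} allow us to open the $s$-contour to a vertical line, where the integral is Gaussian. Continuing the result analytically to $t\in\cV_+$, we obtain
\[Y=\frac1{\sqrt{2\pi}}\int_{\cV_+}e^{-Dt^2/2}\,E(P_1+1,b_1+K^2t)\,E(P_2,b_2+t)\,\frac{\dd t}{2\pi i}.\]

3. Write each factor $E$ as a Gaussian minus $\widetilde E$, and expand the product into four terms. On $\cV_+$ we have $|e^{-Dt^2/2}|=Ce^{2\varepsilon(K^2+1)\Re t}$. By \eqref{eq.E} and the bound on $\widetilde E$, each of the four terms is therefore $O(e^{\varepsilon(K^2+1)\Re t})$ on $\cV_+$.

Each term is the product of an exponential $e^{\varkappa t^2/2+ct}$, with real $\varkappa$ and $c$, and of at most two factors $\widetilde E$. Suppose $\varkappa\le0$. On a vertical chord of the wedge, the modulus of the exponential is then largest at the ends, while the bound on $\widetilde E$ depends only on $\Re t$. So we can close the contour to the left, and the integral vanishes. This applies to the three terms containing $\widetilde E$, because $K^4/(P_1+1)<D$ and $1/P_2<D$.

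For the purely Gaussian term,
\[\varkappa=-D+\frac{K^4}{P_1+1}+\frac1{P_2}=\frac{K^2\,q_j}{\kappa\,(P_1+1)P_2}.\]
Thus $Y=0$ if $q_j\le0$. If $q_j>0$, we open the wedge to a vertical line and find
\[Y=\frac{\sqrt\kappa}{K\sqrt{q_j}}\exp\Big(-\frac{\kappa^2A_{2j}b_1^2+2\kappa b_1b_2+\kappa^2\alpha b_2^2}{2q_j}\Big).\]
Since $2\pi I_1\sqrt\kappa/K=1$ and $\alpha/q_j=\alpha_j$, this proves \eqref{eq.J}.

4. We take $x=0$ and integrate over the $A_i$. For large $b$,
\[I_{2j+1}(b)=I_1\int_{\{q_1,\dots,q_j>0\}}\frac{e^{-d_jb^2}}{\sqrt{q_1\cdots q_j}}\,\dd\omega(A_1)\cdots\dd\omega(A_{2j}).\]
As a function of $b^2$, the right side is the Laplace transform of a positive measure on $[0,\infty)$. By Landau's theorem \cite[Chapter II, Theorem 5b]{W}, such a transform is singular at its abscissa of convergence. The left side is analytic for $b>0$, so the integral converges and the identity holds for all $b>0$. Letting $b\to0$, monotone convergence gives $I_{2j+1}=I_1\F_j$. In particular $\F_j<\infty$.
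\end{proof}

\end{document}
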